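\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diam}{diam}

\title{Tree-like continua are not two-to-one images of continua,\\ and the pseudo-arc admits no two-to-one map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A map is two-to-one if every point of its range has exactly two preimages. We prove that no tree-like continuum is a two-to-one image of a continuum. This answers a question of Nadler and Ward from 1983, and extends results known for dendroids, for hereditarily indecomposable continua, and for continua whose proper subcontinua are arcs. We also prove that no hereditarily indecomposable tree-like continuum is the domain of a two-to-one map. For the pseudo-arc, this answers a question of Mioduszewski from 1961.
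\end{abstract}

\section{Introduction}
By a {\it continuum} we mean a nonempty metric space that is compact and connected, and by a {\it map} a continuous function. A map $f:X\to Y$ between metric spaces is {\it two-to-one} if $f^{-1}(y)$ has exactly two points for every $y\in Y$. Two-sheeted coverings are the simplest examples, but in general the two points of a fiber may come arbitrarily close to each other, and then covering space theory does not apply. The subject goes back to Harrold, who proved that the arc is neither the domain of a two-to-one map \cite{Harrold39} nor a two-to-one image of a continuum \cite{Harrold40}. This paper concerns two problems that grew out of these results. Heath, updating her survey \cite{HeathSurvey} in 2004, singled them out as the major open questions of the area \cite{HeathUpdate}.

\begin{question}[Nadler and Ward \cite{NadlerWard}]\label{qNW}
Is some tree-like continuum a two-to-one image of a continuum?
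\end{question}
\begin{question}[Mioduszewski \cite{Mioduszewski}]\label{qM}
Is there a two-to-one map defined on the pseudo-arc?
\end{question}
We answer both in the negative.

\begin{theorem}\label{image}
Suppose $Y$ is a tree-like continuum or, more generally, an acyclic curve. Then $Y$ is not a two-to-one image of a continuum.
\end{theorem}
\begin{theorem}\label{domain}
Suppose $X$ is a hereditarily indecomposable continuum that is tree-like or, more generally, has only $\mathbb{Z}_2$-acyclic subcontinua. Then no two-to-one map is defined on $X$. In particular, none is defined on the pseudo-arc.
\end{theorem}

Theorem \ref{image} was known for dendrites (Gottschalk \cite{Gottschalk}), for hereditarily indecomposable tree-like continua (Heath \cite{HeathImages}; see also \cite{Gonzalez}), for tree-like continua whose nondegenerate proper subcontinua are arcs (D\k{e}bski, Heath and Mioduszewski \cite{DHM}), and for arcwise connected tree-like continua (Heath and Nall \cite{HeathNall03}). Even the hereditarily decomposable case was left open; there Heath and Nall \cite{HeathNall04} showed that the domain would have to contain an indecomposable continuum. In the opposite direction, every continuum with a nonunicoherent subcontinuum is a two-to-one image of a continuum \cite{NadlerWard}, and for $k>2$ there are exactly $k$-to-one maps between tree-like continua \cite{Heath89}. As for Theorem \ref{domain}, Heath proved that a two-to-one map on the pseudo-arc can neither have a hereditarily indecomposable image \cite{HeathImages} nor be weakly confluent \cite{HeathWeak}; see also \cite{HeathDomains}. Our theorem assumes nothing about the map or its image. D\k{e}bski \cite{Debski} excluded the Knaster continua and the dyadic solenoid as domains. On the other hand, Krzempek \cite{Krzempek} found a two-to-one map on an indecomposable arc-like continuum, so the word ``hereditarily'' cannot be omitted.

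Our approach has parallels with the proof by Boro\'nski, Prier, Smith and Sturm \cite{BPSS} that continuously homogeneous hereditarily indecomposable continua are tree-like, which in turn builds on \cite{BellamyLewis} and \cite{KuperbergGammon}. They pass to a minimal subcontinuum, replace it with a noncompact covering space, and add a point at infinity. Confluence and composants then control the continua that reach this point. We too use confluence and composants, though none of their theorems. A tree-like continuum has no nontrivial covering space, but a two-to-one map supplies a substitute: the space of its fibers. This space is locally compact, and a sequence of fibers tends to infinity in it when their diameters tend to zero. For Theorem \ref{image} we use the point at infinity to build a map into the circle, which we lift to the line (Lemma \ref{bijection}). For Theorem \ref{domain} we compactify the space of ordered fibers by the diagonal, and show that every continuum in the compactification meets the diagonal in a connected set (Lemma \ref{smith}). Two other ingredients are classical. The semicontinuous involution that exchanges the points of each fiber, and its continuity on a dense open set, come from \cite{Roberts}, \cite{Civin}, \cite{Mioduszewski}. The nested continua in Lemma \ref{dense} imitate the proof of Sierpi\'nski's theorem on countable closed partitions of continua \cite{Sierpinski}.

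A continuum is {\it tree-like} ({\it arc-like}) if it is an inverse limit of trees (arcs). It is {\it indecomposable} if it is not the union of two proper subcontinua. It is {\it hereditarily indecomposable} if all its subcontinua are indecomposable; equivalently, of any two intersecting subcontinua one contains the other. The {\it pseudo-arc} is the unique nondegenerate hereditarily indecomposable arc-like continuum \cite{Bing}. An {\it acyclic curve} is a continuum of dimension at most one with no essential map to the circle, that is, with trivial first integral \v Cech cohomology. A compact space is {\it $\mathbb{Z}_2$-acyclic} if it has the \v Cech cohomology of a point with coefficients in $\mathbb{Z}_2=\mathbb{Z}/2\mathbb{Z}$; such a space is nonempty and connected. In dimension one, maps from closed subsets to the circle extend over the whole space, so subcontinua of acyclic curves are acyclic curves. By the universal coefficient formula they are also $\mathbb{Z}_2$-acyclic. Every tree-like continuum is an acyclic curve, but not conversely \cite{CaseChamberlin}.

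\section{One-to-one images of locally compact spaces}
We write $\cl(S)$ for the closure of a set $S$, and $\tau:\mathbb{R}\to\mathbb{S}^1$ for the covering map $\tau(t)=e^{2\pi it}$. By the homotopy lifting property, every inessential map into $\mathbb{S}^1$ has the form $\tau\circ\theta$, where $\theta$ is a real-valued map. For a locally compact, noncompact Hausdorff space $W$, let $W_\infty=W\cup\{\infty\}$ be its one-point compactification. It is metrizable when $W$ is separable and metrizable.

We shall need to know when a continuum is a one-to-one image of a locally compact space with no nonempty compact open subset. Here are two ways in which this can happen.

\begin{example}\label{circle}
The restriction of $\tau$ to $[0,1)$ is a continuous bijection onto $\mathbb{S}^1$.
\end{example}
\begin{example}\label{knaster}
Each composant of the Knaster buckethandle continuum is a one-to-one continuous image of $[0,\infty)$ or of $\mathbb{R}$. Hence this arc-like continuum is a one-to-one continuous image of the topological sum of a ray and uncountably many lines.
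\end{example}

The first example depends on an essential map to the circle, and the second on nonseparability. The next lemma shows that one of these two features is always present.

\begin{lemma}\label{bijection}
Suppose $Y$ is a continuum none of whose subcontinua admits an essential map to $\mathbb{S}^1$. Let $W$ be a locally compact separable metric space and $g:W\to Y$ a continuous bijection. Then $W$ has a nonempty compact open subset.
\end{lemma}
\begin{proof}
Suppose it has none. In particular, $W$ is not compact. For a closed set $K\subset Y$ put
\[
K_\infty=g^{-1}(K)\cup\{\infty\}.
\]
This is a compact subset of $W_\infty$, and it is connected if and only if $g^{-1}(K)$ has no nonempty compact relatively open subset. Let $\mathcal{K}$ be the family of nonempty closed sets $K\subset Y$ with $K_\infty$ connected. Then $Y\in\mathcal{K}$. The intersection of a chain in $\mathcal{K}$ is nonempty by compactness of $Y$, and it belongs to $\mathcal{K}$ because the intersection of a chain of continua is a continuum. So $\mathcal{K}$ has a minimal element $K$.

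\begin{claim}\label{minimal}
If $L\subset K$ is nonempty and closed, and $g^{-1}(L)$ is open in $g^{-1}(K)$, then $L=K$.
\end{claim}
\begin{proof}(of Claim \ref{minimal})
A compact set that is open in $g^{-1}(L)$ is open in $g^{-1}(K)$, and so is empty. Thus $L\in\mathcal{K}$, and $L=K$ by minimality.
\end{proof}

Applying the claim to clopen subsets of $K$, we see that $K$ is a continuum. We replace $Y$ with $K$ and $W$ with $g^{-1}(K)$, and so assume from now on that $K=Y$.

Let $D$ be the set of limits of the convergent sequences $g(w_n)$ with $w_n\to\infty$. Equivalently,
\[
D=\bigcap\{\cl(g(W\setminus C)) : C\subset W\text{ is compact}\}.
\]
The set $D$ is closed and nonempty. Since $W$ is $\sigma$-compact, the Baire theorem gives a compact $C\subset W$ such that $g(C)$ has nonempty interior. As $g$ is injective, this interior misses $g(W\setminus C)$, and hence misses $D$. So $D\neq Y$, and $D\notin\mathcal{K}$ by minimality. Consequently there is a nonempty compact set $E\subset g^{-1}(D)$ that is open in $g^{-1}(D)$.

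The sets $E$ and $D_\infty\setminus E$ are disjoint and closed in $W_\infty$. Choose a map $u:W_\infty\to[0,1]$ equal to $1$ on the first and to $0$ on the second. Consider the function
\[
v=u\circ g^{-1}:Y\to[0,1].
\]

\begin{claim}\label{jump}
The function $v$ is upper semicontinuous and not continuous, while $\tau\circ v$ is continuous.
\end{claim}
\begin{proof}(of Claim \ref{jump})
Let $y_n\to y$ in $Y$. It suffices to consider sequences for which $w_n=g^{-1}(y_n)$ converges in $W_\infty$. If the limit lies in $W$, then it equals $g^{-1}(y)$, and $v(y_n)\to v(y)$. If the limit is $\infty$, then $v(y_n)\to 0$. In this case $y\in D$, so $v(y)\in\{0,1\}$. In both cases $\lim v(y_n)\leq v(y)$ and $\tau(v(y_n))\to\tau(v(y))$. Finally, if $y\in g(E)$, then $v(y)=1$ and a sequence of the second kind converges to $y$. So $v$ is discontinuous at $y$.
\end{proof}

By hypothesis the map $\tau\circ v$ is inessential, so $\tau\circ v=\tau\circ\theta$ for some map $\theta:Y\to\mathbb{R}$. The function $h=\theta-v$ is integer-valued and lower semicontinuous on the compact space $Y$. Therefore it attains its minimum, and the set $L$ where it does so is closed. On the other hand, $h\circ g=\theta\circ g-u$ is continuous on $W$ and integer-valued, so $g^{-1}(L)$ is open. By Claim \ref{minimal} we have $L=Y$. Thus $h$ is constant and $v=\theta-h$ is continuous, contrary to Claim \ref{jump}.
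\end{proof}

\section{Two-to-one Image Criterion}
Question \ref{qNW} reduces to Lemma \ref{bijection} through the following description of two-to-one images, which holds for all continua.

\begin{lemma}[Two-to-one Image Criterion]\label{criterion}
A continuum $Y$ is a two-to-one image of a continuum if and only if at least one of the following holds:
\begin{itemize}
\item[(1)] $Y$ has a connected two-sheeted covering space;
\item[(2)] there is a continuous bijection $g:W\to Y$, where $W$ is a locally compact separable metric space with no nonempty compact open subset.
\end{itemize}
\end{lemma}
\begin{proof}
Condition (1) is clearly sufficient. Given (2), let
\[
X=\{(w,g(w)):w\in W\}\cup(\{\infty\}\times Y).
\]
This is a closed subset of $W_\infty\times Y$, and its projection onto $Y$ is two-to-one. A clopen subset of $X$ that misses the continuum $\{\infty\}\times Y$ is a compact open subset of the graph of $g$. The graph is homeomorphic to $W$, so such a set is empty. Hence $X$ is a continuum.

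Conversely, let $f:X\to Y$ be a two-to-one map on a continuum $(X,d)$. Put
\[
Z=\{(x,x')\in X\times X:f(x)=f(x')\},\qquad W=\{(y,\diam f^{-1}(y)):y\in Y\}.
\]
The map $\pi(x,x')=(f(x),d(x,x'))$ takes the compact set $Z$ onto $W\cup(Y\times\{0\})$. So $W$ is open in the compact metric space $\pi(Z)$, and is therefore locally compact and separable. The projection $W\to Y$ is a continuous bijection.

Suppose (2) fails. Then $W$ has a nonempty compact open subset $E$. The sets $Z_1=\pi^{-1}(E)$ and $Z_0=Z\setminus Z_1$ are compact and symmetric, $Z_1$ is nonempty, and $Z_0$ contains the diagonal. Define a relation on $X\times\mathbb{Z}_2$ by
\[
(x,i)\sim(x',j)\quad\Longleftrightarrow\quad (x,x')\in Z_{i+j}.
\]
It is a closed equivalence relation whose classes have two points each. The quotient $\tilde Y$ is thus compact and metrizable. It is connected, because $Z_1\neq\emptyset$ and so the images of $X\times\{0\}$ and $X\times\{1\}$ intersect. The formula $[x,i]\mapsto[x,i+1]$ defines a continuous involution of $\tilde Y$ without fixed points. Its orbits are exactly the fibers of the map $\tilde Y\to Y$, $[x,i]\mapsto f(x)$. This map is therefore a two-sheeted covering, and (1) holds.
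\end{proof}

\begin{proof}(of Theorem \ref{image})
Let $Y$ be an acyclic curve. Two-sheeted coverings of $Y$ are classified by $\check H^1(Y;\mathbb{Z}_2)=0$, so condition (1) of Lemma \ref{criterion} fails. No subcontinuum of $Y$ admits an essential map to $\mathbb{S}^1$, so condition (2) fails by Lemma \ref{bijection}.
\end{proof}

\begin{remark}
Metrizability of the domain is needed in Theorem \ref{image}. Applied to Example \ref{knaster}, the first paragraph of the proof of Lemma \ref{criterion} gives a compact connected Hausdorff space that maps exactly two-to-one onto the buckethandle.
\end{remark}

\section{Two-to-one maps on hereditarily indecomposable continua}
We turn to Question \ref{qM}. The {\it composant} of a point in a nondegenerate continuum is the union of the proper subcontinua containing that point. The following known results will be used.
\begin{itemize}
\item {\bf Boundary bumping} \cite[Chapter V]{Nadler}. Each component of a proper closed subset of a continuum meets the boundary of that subset. If $T$ is a proper subcontinuum of a continuum $K$, then each neighborhood of $T$ in $K$ contains a continuum that properly contains $T$.
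\item {\bf Composants} \cite[Chapters V and XI]{Nadler}. Composants are dense. A nondegenerate indecomposable continuum has uncountably many of them, and they are pairwise disjoint.
\item {\bf Cook's theorem} \cite{Cook}. A map $p$ from a continuum onto a hereditarily indecomposable continuum is {\it confluent}: for each subcontinuum $T$ of the range, every component of $p^{-1}(T)$ is mapped onto $T$.
\item {\bf The Vietoris--Begle theorem} \cite[Section 6.9]{Spanier}. A surjective map between compact metric spaces with $\mathbb{Z}_2$-acyclic fibers induces isomorphisms in \v Cech cohomology with coefficients in $\mathbb{Z}_2$.
\item {\bf Smith's theorem} \cite[Section III.7]{Bredon}. The fixed point set of a continuous involution of a $\mathbb{Z}_2$-acyclic compact metric space is $\mathbb{Z}_2$-acyclic. In particular, it is nonempty and connected.
\end{itemize}
Limits of continua are taken in the Hausdorff metric, in which the subcontinua of a compact metric space form a compact space.

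Until the end of the proof of Theorem \ref{domain}, $(X,d)$ is a hereditarily indecomposable continuum all of whose subcontinua are $\mathbb{Z}_2$-acyclic, and $f$ is a two-to-one map defined on $X$. Let $\varphi(x)$ be the point other than $x$ in the fiber of $f$ through $x$, and let
\[
\delta(x)=d(x,\varphi(x))>0.
\]
Then $\varphi$ is an involution, not necessarily continuous, and $\delta\circ\varphi=\delta$. For $S\subset X$ put
\[
\Delta_S=\{(x,x):x\in S\},\qquad \Gamma_S=\{(x,\varphi(x)):x\in S\}.
\]
The set $Z=\Delta_X\cup\Gamma_X=\{(x,x'):f(x)=f(x')\}$ is compact. Let $p:Z\to X$ be the first projection, and for a closed set $G\subset Z$ let
\[
\Fix(G)=\{x\in X:(x,x)\in G\}.
\]
For a subcontinuum $K$ of $X$, let $D(K)$ be the set of limits of the convergent sequences $x_n\in K$ with $\delta(x_n)\to0$. We begin with two standard observations (cf. \cite{Mioduszewski}).

\begin{proposition}\label{basic}
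Let $a>0$ and let $K$ be a subcontinuum of $X$.
\begin{itemize}
\item[(a)] The sets $\{\delta\geq a\}$ and $\{\delta=a\}$ are compact, and the restrictions of $\varphi$ and $\delta$ to $\{\delta\geq a\}$ are continuous.
\item[(b)] $D(K)$ is closed and nowhere dense in $K$, and $\Fix(\cl(\Gamma_K))=D(K)$.
\end{itemize}
\end{proposition}
\begin{proof}
The projection $p$ maps the compact set $\{(x,x')\in Z:d(x,x')\geq a\}$ bijectively, and hence homeomorphically, onto $\{\delta\geq a\}$. This gives (a). The closed sets $K\cap\{\delta\geq 1/n\}$ cover $K$, and $K\setminus D(K)$ is the union of their interiors in $K$. This union is dense by the Baire theorem. The last equality restates the definition of $D(K)$.
\end{proof}

Call a continuum $T\subset X$ {\it tame} if $\inf_T\delta>0$. In that case $\varphi(T)$ is a tame continuum, and $p^{-1}(T)$ is the union of the two disjoint continua $\Delta_T$ and $\Gamma_T$. Points are tame, and so are subcontinua of tame continua and unions of two intersecting tame continua. For $x\in X$ let $R(x)$ be the union of all tame continua containing $x$. The sets $R(x)$ partition $X$, and $\varphi(R(x))=R(\varphi(x))$. Put
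\[
A(x)=\cl(R(x)),\qquad G(x)=\cl(\Gamma_{R(x)}),\qquad F(x)=\Fix(G(x)).
\]
Then $A(x)$ and $G(x)$ are continua, $p(G(x))=A(x)$, and $F(x)\subset A(x)\cap A(\varphi(x))$. Moreover,
\begin{equation}\label{swallow}
\text{if a continuum $N\subset X$ contains $x$ and is not tame, then $A(x)\subset N$.}
\end{equation}
Indeed, $N$ lies in no tame continuum through $x$, so by hereditary indecomposability it contains all of them.

We say that $x$ is {\it singular} if $A(x)$ is not tame. By Proposition \ref{basic}(a) this is equivalent to $\inf_{R(x)}\delta=0$, and so to $F(x)\neq\emptyset$. If $x$ is singular, then so is $\varphi(x)$.

\begin{lemma}\label{lift}
Let $G\subset Z$ be a continuum with $\Fix(G)\neq\emptyset$.
\begin{itemize}
\item[(a)] If a tame continuum $T\subset p(G)$ meets $\Fix(G)$, then $T\subset\Fix(G)$.
\item[(b)] If $(y,\varphi(y))\in G$, then $y$ is singular.
\end{itemize}
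\end{lemma}
\begin{proof}
(a) Take $z\in T\cap\Fix(G)$, and let $C$ be the component of $G\cap p^{-1}(T)$ containing $(z,z)$. Since $T$ is tame, $C\subset\Delta_T$. By Cook's theorem for $p|G:G\to p(G)$ we have $p(C)=T$. Hence $\Delta_T=C\subset G$.

(b) Let $0<a<\delta(y)$. The set $\{(x,x')\in G:d(x,x')\geq a\}$ is a proper closed subset of $G$. By boundary bumping, its component $C$ through $(y,\varphi(y))$ contains a point with $d(x,x')=a$. So $p(C)$ is a tame continuum through $y$ on which $\delta$ takes the value $a$. As $a$ was arbitrary, $\inf_{R(y)}\delta=0$.
\end{proof}

\begin{lemma}\label{same}
If $x$ is singular, then $A(x)=A(\varphi(x))$.
\end{lemma}
\begin{proof}
Both continua contain $F(x)\neq\emptyset$, so one of them contains the other. Suppose they differ. Exchanging $x$ and $\varphi(x)$ if necessary, we may assume that $B=A(\varphi(x))$ is a proper subset of $A(x)$. Then $B\cap R(x)=\emptyset$. Indeed, $B$ is not tame, so for $z\in B\cap R(x)$ we would get $A(x)=A(z)\subset B$ from \eqref{swallow}.

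Since $R(\varphi(x))$ is dense in $B$, Proposition \ref{basic}(b) gives a point $b\in R(\varphi(x))\setminus D(B)$. Choose $a_n\in R(x)$ with $a_n\to b$. The points $\varphi(a_n)$ lie in $B$, and we may assume that they converge to some $b'\in B$. Since $Z$ is closed, $b'\in\{b,\varphi(b)\}$. But $\varphi(b)\in R(x)$, and $R(x)$ misses $B$, so $b'=b$. Then $\delta(\varphi(a_n))=d(a_n,\varphi(a_n))\to0$, and so $b\in D(B)$, a contradiction.
\end{proof}

The next lemma extends the connectedness assertion of Smith's theorem to continua in $Z$, which need not be graphs of functions.

\begin{lemma}\label{smith}
Let $G\subset Z$ be a continuum with $F=\Fix(G)\neq\emptyset$. Then $F$ is a continuum, and $\varphi(y)\notin F$ for every $y\in p(G)\setminus F$.
\end{lemma}
\begin{proof}
The union of $G$ and its reflection in the diagonal is a continuum in $Z$ with the same set $F$. So we may assume that $G$ is symmetric. Let $A=p(G)$.

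\begin{claim}\label{component}
If $(y,y')\in G$ and $y\in F$, then $y'$ belongs to the component of $F$ that contains $y$.
\end{claim}
\begin{proof}(of Claim \ref{component})
We may assume that $y'=\varphi(y)$. The continuum $G$ meets both $\Delta_A$ and $\Gamma_A$, so $A$ is not tame, and $A(y)\subset A$ by \eqref{swallow}. By Lemma \ref{lift}(a), every tame continuum through $y$ lies in $F$. As $F$ is closed, $A(y)\subset F$. By Lemma \ref{lift}(b) the point $y$ is singular, so Lemma \ref{same} gives $y'\in A(\varphi(y))=A(y)$.
\end{proof}

If $y\in A\setminus F$, then the only point of $G$ over $y$ is $(y,\varphi(y))$. By symmetry $(\varphi(y),y)\in G$, so $\varphi(y)\notin F$ by Claim \ref{component}. This proves the second assertion.

The components of $F$ and the points of $A\setminus F$ form an upper semicontinuous decomposition of $A$. Let $q:A\to A'$ be the quotient map. The continuum $A$ and all fibers of $q$ are $\mathbb{Z}_2$-acyclic, so $A'$ is $\mathbb{Z}_2$-acyclic by the Vietoris--Begle theorem. Consider the compact symmetric set $G'=(q\times q)(G)\subset A'\times A'$. For $y\in F$, its only point over $q(y)$ is $(q(y),q(y))$, by Claim \ref{component}. For $y\in A\setminus F$, its only point over $q(y)$ is $(q(y),q(\varphi(y)))$, which is off the diagonal. Thus $G'$ is the graph of a continuous involution of $A'$ with fixed point set $q(F)$. By Smith's theorem $q(F)$ is connected. It is also totally disconnected, being the space of components of the compact set $F$. Hence $F$ has only one component.
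\end{proof}

We now use composants to describe what happens when the singular points fill an open set.

\begin{lemma}\label{open}
Let $K$ be a subcontinuum of $X$, and let $V$ be a nonempty open subset of $K$ with $\cl(V)\cap D(K)=\emptyset$. Suppose that every $y\in V$ is singular and satisfies $A(y)\subset K$. Then $A(y)=K$ for some $y\in V$.
\end{lemma}
\begin{proof}
The continua $G(y)$, $y\in V$, and all their limits lie in $\cl(\Gamma_K)$. By Proposition \ref{basic}(b),
\begin{equation}\label{away}
\Fix(G)\subset D(K)\subset K\setminus\cl(V)\quad\text{for every closed } G\subset\cl(\Gamma_K).
\end{equation}
In particular, the set $\Phi=\cl\bigl(\bigcup_{y\in V}F(y)\bigr)$ lies in $K\setminus V$.

\begin{claim}\label{notame}
No tame continuum meets both $\Phi$ and $V$.
\end{claim}
\begin{proof}(of Claim \ref{notame})
Suppose a tame continuum $T$ meets $V$ and contains $z\in\Phi$. Choose $y_n\in V$ and $z_n\in F(y_n)$ with $z_n\to z$. After passing to a subsequence, $G(y_n)$ converges to a continuum $G$. Then $z\in\Fix(G)$, and $p(G)$ meets $\cl(V)$. Both $T$ and $p(G)$ contain $z$, so $T'=T\cap p(G)$ equals one of them. Hence $T'$ is a tame continuum in $p(G)$ that contains $z$ and meets $\cl(V)$. By Lemma \ref{lift}(a) we have $T'\subset\Fix(G)$, contrary to \eqref{away}.
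\end{proof}

\begin{claim}\label{one}
$\Phi$ lies in a single component of $K\setminus V$.
\end{claim}
\begin{proof}(of Claim \ref{one})
Otherwise the compact set $K\setminus V$ is the union of two disjoint closed sets $H_0$ and $H_1$, each of which meets $\Phi$. For $y\in V$ the set $F(y)$ is a continuum, by Lemma \ref{smith}. So $V$ is the disjoint union of the sets
\[
V_i=\{y\in V:F(y)\subset H_i\},\qquad i=0,1.
\]
We check that each $V_i$ is closed in $V$. Let $y_n\in V_i$ converge to $y\in V$. We may assume that $G(y_n)$ converges to a continuum $G$. Then $\Fix(G)$ meets $H_i$. We have $y\in p(G)$, and $y\notin\Fix(G)$ by \eqref{away}, so $(y,\varphi(y))\in G$. Therefore $G\cup G(y)$ is a continuum. By Lemma \ref{smith} and \eqref{away}, $\Fix(G)\cup F(y)$ is a connected subset of $H_0\cup H_1$. It meets $H_i$, and so $y\in V_i$. It follows that $V_0$ and $V_1$ are open in $K$.

Let $M\subset K$ be a continuum that is minimal with respect to meeting both $\Phi\cap H_0$ and $\Phi\cap H_1$. It cannot lie in $H_0\cup H_1$, so it meets $V$. By symmetry we may assume that it meets $V_0$. Pick $z\in M\cap\Phi\cap H_1$. The composant of $z$ is dense in $M$, so some proper subcontinuum $N$ of $M$ contains $z$ and a point $y\in V_0$. By Claim \ref{notame}, $N$ is not tame. Then $F(y)\subset A(y)\subset N$ by \eqref{swallow}. So $N$ meets $\Phi\cap H_0$ as well as $\Phi\cap H_1$, which contradicts the minimality of $M$.
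\end{proof}

Let $L$ be the component of $K\setminus V$ that contains $\Phi$. The continuum $K$ is not tame, so it is nondegenerate. It is indecomposable, and its proper subcontinuum $L$ lies in one composant. Choose $y\in V$ in another composant. The continuum $A(y)\subset K$ contains $y$ and the nonempty subset $F(y)$ of $L$. Hence $A(y)=K$.
\end{proof}

\begin{lemma}\label{dense}
There is a point $x\in X$ with $A(x)=X$.
\end{lemma}
\begin{proof}
Call a subcontinuum of $X$ {\it large} if it is not contained in $A(x)$ for any $x\in X$. We must show that $X$ is not large. Note that a large continuum $K$ is not tame, and that by hereditary indecomposability every $A(x)$ that meets $K$ is a proper subcontinuum of $K$.

\begin{claim}\label{maximal}
Let $K$ be large and let $V$ be a nonempty open subset of $K$. Then there is $y\in V$ such that $A(y)$ is tame and every subcontinuum of $X$ properly containing $A(y)$ is large.
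\end{claim}
\begin{proof}(of Claim \ref{maximal})
By Proposition \ref{basic}(b) we may shrink $V$ so that $\cl(V)\cap D(K)=\emptyset$. Since $A(y)\subsetneq K$ for all $y\in V$, Lemma \ref{open} shows that some $y\in V$ is not singular. So $A(y)$ is tame.

Suppose that $A(y)\subsetneq A(x)$ for some $x$. Every tame continuum through $y$ lies in $A(y)$, so $x$ is singular. Since $A(x)$ meets $K$, it lies in $K$, and hence $F(x)\subset D(K)$. Thus $y\in p(G(x))\setminus F(x)$, which means that $(y,\varphi(y))\in G(x)$. By Lemma \ref{lift}(b) the point $y$ is singular, a contradiction.
\end{proof}

\begin{claim}\label{small}
For every large $K$ and every $\epsilon>0$ there is a large $K'\subset K$ on which $\delta<\epsilon$.
\end{claim}
\begin{proof}(of Claim \ref{small})
Take $y\in K$ as in Claim \ref{maximal}, and choose $c$ with $0<c<\min\{\epsilon,\inf_{A(y)}\delta\}$. The compact set $\{\delta=c\}$ misses $A(y)$. By boundary bumping there is a continuum $K_1$ that misses $\{\delta=c\}$ and satisfies $A(y)\subsetneq K_1\subset K$. By the choice of $y$ it is large, and hence not tame. So $V=K_1\cap\{\delta<c\}$ is nonempty, and it is open in $K_1$ by Proposition \ref{basic}(a).

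Apply Claim \ref{maximal} to $K_1$ and $V$ to get a point $y'\in V$. On the tame continuum $A(y')\subsetneq K_1$ the function $\delta$ is continuous and omits the value $c$. As $\delta(y')<c$, the continuum $A(y')$ misses the compact set $\{\delta\geq c\}$. By boundary bumping again, there is a continuum $K'$ that misses $\{\delta\geq c\}$ and satisfies $A(y')\subsetneq K'\subset K_1$. It is large by the choice of $y'$.
\end{proof}

If $X$ were large, Claim \ref{small} would give a decreasing sequence of continua with $\delta<1/n$ on the $n$-th one. At a point of their intersection we would have $\delta=0$, which is impossible.
\end{proof}

All that remains is to apply these lemmas to a minimal continuum.

\begin{proof}(of Theorem \ref{domain})
Suppose $f$ is a two-to-one map on $X$. By Zorn's lemma there is a continuum $K\subset X$ that is minimal with respect to $\varphi(K)\subset K$. The map $f|K:K\to f(K)$ is two-to-one, and $K$ satisfies the hypotheses of the theorem. So we may assume that $K=X$.

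By Lemma \ref{dense} there is a point $x$ with $A(x)=X$. If $X$ were tame, then $\varphi$ would be a continuous involution of $X$ without fixed points, contrary to Smith's theorem. So $x$ is singular. Apply Lemma \ref{smith} to $G(x)$, recalling that $p(G(x))=X$. It shows that $F(x)$ is a continuum and that $\varphi$ maps $X\setminus F(x)$ into itself. Since $\varphi$ is an involution, $\varphi(F(x))\subset F(x)$. But $F(x)\subset D(X)\neq X$ by Proposition \ref{basic}(b). This contradicts the minimality of $X$.
\end{proof}

\begin{remark}
Theorem \ref{domain} also applies to the dyadic pseudo-solenoid, since its first integral \v Cech cohomology group is $\mathbb{Z}[1/2]$ and its nondegenerate proper subcontinua are pseudo-arcs. Some cohomological hypothesis is necessary, because the pseudo-circle is a two-sheeted covering space of itself; see \cite{BellamyLewis}, \cite{HeathWeak}.
\end{remark}

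The proof of Theorem \ref{domain} depends on the involution $\varphi$, which has no canonical counterpart when the fibers have more than two points. We do not know the answer to the following.
\begin{question}
Is there an exactly $k$-to-one map defined on the pseudo-arc for some integer $k\geq3$?
\end{question}

\end{document}
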